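# Local colouring rules for all finite lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner and Knauer characterized the cover graphs of upper locally distributive (ULD) lattices by a local arc-colouring rule. Their rule applies to a bare acyclic digraph, so the lattice property is part of the conclusion. We extend their theorem to exact characterizations of the cover graphs of all finite lattices, of semimodular lattices and of meet-semidistributive lattices. We also give a version without colours. As an application, we show that every component of the rectangle-flip graph on finite planar point sets is a lattice. This extends Rubey's lattice conjecture, proved in 2025, from reduced pipe dreams to arbitrary ones.

## 1. Introduction

Throughout, D is a finite acyclic digraph without parallel arcs. Paths are directed and may be empty. We write x ≤ y if there is a path from x to y, and call {y : y ≥ x} a *principal filter*. A *fork* is a pair of distinct arcs with a common tail.

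A finite lattice is *semimodular* if, whenever distinct u and w cover v, the join u∨w covers both. It is *meet-semidistributive* if r∧s = r∧s′ implies r∧(s∨s′) = r∧s. The following conditions on a finite lattice are equivalent (see [6, Proposition 2.1]):

- it is ULD;
- it is semimodular and meet-semidistributive;
- it is semimodular and has no cover-preserving sublattice M₃;
- the interval from any non-maximal element to the join of its upper covers is Boolean.

### Previous results

A *U-colouring* of D gives the two arcs of each fork different colours, and completes each fork to a square whose opposite arcs have equal colours. The main theorem of Felsner and Knauer [9] says that a U-coloured digraph is a cover graph, and that the U-colourable digraphs with a unique source are exactly the cover graphs of ULD lattices.

Klivans and Liscio [12] refined this with saturated colourings, which characterize the same class up to duality. Results for larger classes are of a different kind:

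- The labelling criteria of Caspard, Le Conte de Poly-Barbut and Morvan [5] and of Santocanale [15] start from a poset already known to be a lattice.
- Habib and Nourine [11] represent lattices by colouring the elements of an auxiliary poset.
- The lattice criterion of Björner, Edelman and Ziegler [4, Lemma 2.1] requires that two covers of an element have a *least* upper bound. This is a condition on the whole order.

To my knowledge, no colouring theorem of the Felsner–Knauer type was known beyond ULD lattices and their duals.

### New results

A **tiling** of D assigns to each fork e = vu, f = vw a nonempty path f/e starting at u and a nonempty path e/f starting at w, with a common end z. Read e/f as "e after f".

The paths e(f/e) and f(e/f) are the *sides* of a *tile* with *bottom* v and *top* z. The tile is *square* if e/f and f/e are single arcs. It is *exact* if z is the least upper bound of u and w. A tiling is square, or exact, if all its tiles are.

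A **set colouring** of a tiled digraph gives each arc e a nonempty set c(e). For a path p, let c(p) be the union of the sets on its arcs. For every fork, taken in either order, we require:

- **(S1)** c(e/f) ⊆ c(e).
- **(S2)** c(e/f) ∩ c(f/e) = ∅.

An **ordered colouring** gives each arc a colour c(e) in some poset. An *a-path* is a nonempty path whose colours are all ≤ a and whose last colour is a. For every fork, taken in either order, we require:

- **(O1)** c(e) and c(f) are incomparable.
- **(O2)** e/f is a c(e)-path.

In both definitions, colours may repeat along a path.

**Theorem 1.** *Let D be a finite acyclic digraph.*

**(A)** *D has a tiling with a set colouring if and only if it is the cover graph of a poset whose principal filters are lattices.*

**(B)** *D has a square tiling with a set colouring if and only if it is the cover graph of a poset whose principal filters are semimodular lattices.*

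**(C)** *D has a tiling with an ordered colouring if and only if it is the cover graph of a poset whose principal filters are meet-semidistributive lattices.*

*Every tiling that carries either kind of colouring is exact. Among digraphs with a unique source, (A), (B) and (C) therefore characterize the cover graphs of all finite lattices, of semimodular lattices and of meet-semidistributive lattices.*

This contains the Felsner–Knauer theorem. A U-colouring is both a set colouring of a square tiling by singletons and an ordered colouring by an antichain. By (B) and (C), all principal filters are then ULD. Conversely, if they are ULD, the exact tiling given by (C) is square, and its colouring is a U-colouring.

Two paths are *homotopic*, written p ≃ q, if one can be turned into the other by repeatedly replacing a side of a tile with the other side. The *link* of a vertex t is the graph on the arcs entering t in which two arcs are adjacent if they end the two sides of a tile.

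**Theorem 2.** *Let D have a unique source. A tiling of D is exact if and only if the link of every other vertex is connected and*

$$(g/e)/(f/e)\;\simeq\;(g/f)/(e/f) \tag{cube}$$

*for all distinct arcs e, f, g with a common tail. In that case D is the cover graph of a lattice.*

The operation / is extended to paths in Section 2. The cube condition, and the main lemma behind Theorem 2, are due to Dehornoy [7]. For ULD lattices, Theorem 2 replaces the existence of a U-colouring by conditions on balls of radius three (Corollary 8).

For the application, let P ⊂ ℤ² be finite. A rectangle [a,b]×[c,d], with a < b and c < d, is *flippable* if it meets P exactly in its northwest, southwest and southeast corners. The *flip* replaces the southwest corner by the northeast corner. Let Γ be the digraph of flips on all finite subsets of ℤ².

**Theorem 3.** *Every connected component of Γ is the cover graph of a finite lattice.*

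If P is the set of non-crossing cells of a pipe dream drawn in an n×n square, flips are Rubey's generalized chute moves. The reduced pipe dreams of a permutation form one component [2, 14], and Rubey [14, Conjecture 2.8] conjectured that it is a lattice. This was proved independently by Axelrod-Freed, Defant, Mularczyk, Nguyen and Tung [1], and by Billey, McCausland and Minnerath [3].

Theorem 3 removes the assumption of reducedness, and this yields new lattices. The reduced ones are semidistributive [1], but the general ones need not be (Section 7).

## 2. Residuals of paths

We use Dehornoy's subword reversing [7]. We also use Newman's lemma [13]: if a relation has no infinite chain and every fork can be rejoined, then each element leads to a unique terminal element.

Fix a tiling. Two paths are *parallel* if they have the same start and the same end. *Downward induction* means proving a statement at x while assuming it at all y > x.

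Write an undirected walk as a word in arcs and their inverses, and let e/e be empty. A *reversing step* replaces a subword e⁻¹f by (f/e)(e/f)⁻¹.

Reversing terminates. To see this, give each visit to x the weight (2|V(D)|)^{d(x)}, where d(x) is the length of a longest path starting at x. A step removes a visit to the common tail v, and inserts fewer than 2|V(D)| visits, all to vertices above v. So the total weight decreases.

Two different steps act on disjoint subwords and commute. Every walk therefore has a unique terminal form, which consists of a path followed by an inverse path. For paths p and q with a common start, define q/p and p/q by

$$p^{-1}q\;\rightsquigarrow\;(q/p)(p/q)^{-1}.$$

Thus q/p starts at the end of p, p/q starts at the end of q, and the two have a common end. Uniqueness of the terminal form gives

$$p/(qq')=(p/q)/q',\qquad (qq')/p=(q/p)\bigl(q'/(p/q)\bigr). \tag{1}$$

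It also shows that (rp)/(rq) = p/q and that p/(pq) is empty.

**Lemma 4.** *Let p and q run from x to s and t. If all tiles with bottom ≥ x are exact, then p/q and q/p end at the least upper bound s∨t. If the whole tiling is exact, then D is a cover graph and its principal filters are lattices.*

*Proof.* The common end is an upper bound of s and t. Let y be any upper bound. All vertices of p⁻¹q lie in [x,y], and by exactness every reversing step preserves this. So the common end is ≤ y.

If the tiling is exact, each principal filter is thus a finite join-semilattice with a least element, hence a lattice. Suppose an arc e = vu were parallel to another path, starting with f = vw. Then w ≤ u, so the top of their tile would be u. This is impossible because f/e is nonempty. ∎

**Lemma 5.** *If the tiling is not exact, there are a fork e, f and paths p, q such that (f/e)/p and (e/f)/q are nonempty and parallel.*

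*Proof.* Take a non-exact tile with maximal bottom v. Let its fork be e = vu, f = vw, and let its top be z. Choose t ≥ u, w with t ≱ z. Choose paths p from u to t and q from w to t. Lemma 4 applies at u and at w, and shows that both residuals run from t to t∨z ≠ t. ∎

## 3. Set colourings

**Proof of Theorem 1(A) and (B).** Let c be a set colouring. While p⁻¹q is being reversed, (S1) keeps the colours of backward arcs inside c(p), and those of forward arcs inside c(q). Hence

$$c(p/q)\subseteq c(p). \tag{2}$$

If c(p) and c(q) are disjoint, no subword e⁻¹e can ever occur. The numbers of forward and backward arcs then never decrease.

Call (p,q) *bad* if p and q are nonempty parallel paths with disjoint colour sets. By the preceding paragraph, if (p,q) is bad, then so is (p/q, q/p). The new pair starts at a strictly higher vertex. Since D is finite, there is no bad pair.

If the tiling were not exact, the paths in Lemma 5 would form a bad pair, by (2) and (S2). So the tiling is exact, and Lemma 4 applies.

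Conversely, let D be the cover graph of a poset whose principal filters are lattices. Close each fork e = vu, f = vw by arbitrary paths to u∨w. Put

$$c(xy)=\{t : x\le t,\ y\not\le t\}.$$

This set contains x. Moreover, c(e/f) = {t : w ≤ t, u ≰ t}, which gives (S1) and (S2). This proves (A).

An exact tiling is square precisely when u∨w covers u and w for every fork. This proves (B). ∎

Felsner and Knauer obtain an embedding into ℕᵏ from a U-colouring with k colours. This also extends, and the least possible number of colours can be determined.

**Proposition 6.** *Let L be a finite lattice and M its poset of meet-irreducibles. A set colouring of its cover graph by subsets of {1,…,k} yields an injective join-preserving map h: L → ℕᵏ such that hᵢ is constant along arcs without colour i. The least possible k is the width of M.*

*Proof.* Write m⁺ for the unique upper cover of m ∈ M. Suppose p runs from x to y, where x ≤ m and y ≰ m. If q runs from x to m, then p/q runs from m to m∨y > m, so it starts with the arc mm⁺. By (2),

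$$c(mm^+)\subseteq c(p). \tag{3}$$

Let m, n ∈ M be incomparable and put v = m∧n. Choose arcs e = vu and f = vw with u ≤ m and w ≤ n. Then u ≰ n and w ≰ m. So (3) gives c(mm⁺) ⊆ c(f/e) and c(nn⁺) ⊆ c(e/f). By (S2), each set Mᵢ = {m : i ∈ c(mm⁺)} is therefore a chain. These k chains cover M, so k is at least its width.

For any cover of M by chains Mᵢ, put hᵢ(x) = |{m ∈ Mᵢ : x ≰ m}|. The set counted is an initial segment of Mᵢ, so hᵢ(x∨y) = max(hᵢ(x), hᵢ(y)). The map h is injective because x is the meet of the members of M above it. For the chains defined above, (3) shows that hᵢ changes only on arcs with colour i.

Finally, Dilworth's theorem [8] covers M by width(M) chains. Using the resulting map h and any exact tiling, set c(xy) = {i : hᵢ(x) < hᵢ(y)}. For a fork e = vu, f = vw we get c(e/f) = {i : hᵢ(u) > hᵢ(w)}. Thus (S1) and (S2) hold. ∎

## 4. Ordered colourings

We now prove Theorem 1(C). Let c be an ordered colouring. Call an arc *a-high* if its colour is ≥ a. By (O2), for each fork e, f, the path e/f contains an a-high arc if and only if e is a-high.

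**Step 1.** *Let p and q have a common start, and suppose q has no a-high arc. Then q/p has none, and p/q has one if and only if p has one.*

While p⁻¹q is being reversed, no forward arc is ever a-high. In particular, no a-high arc is cancelled in a subword e⁻¹e. Every step therefore preserves whether some backward arc is a-high.

**Step 2.** *Of two parallel paths, either both or neither contain an a-high arc.*

Suppose p does and q does not. By Step 1, p/q and q/p form another such pair, and they start at a strictly higher vertex. This cannot continue indefinitely.

**Step 3.** *If p is an a-path, then every residual p/q is an a-path or is empty.*

Use downward induction on the common start. By (1) and induction, it suffices to treat a single arc q = g. If g is the first arc of p, then p/g is the rest of p. If p is a single arc different from g, apply (O2).

Otherwise write p = p′ℓ, where ℓ is the last arc and p′ starts with an arc e ≠ g. Since c(e) ≤ a, rule (O1) shows that g is not a-high. By (1),

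$$p/g=(p'/g)\bigl(\ell/(g/p')\bigr).$$

By Step 1, g/p′ has no a-high arc. By Step 1 again, ℓ/(g/p′) is nonempty, so by induction it is an a-path. Thus p/g ends in colour a.

If b ≰ a, then p has no b-high arc, and by Step 1 neither does p/g. Hence all colours on p/g are ≤ a.

**Step 4.** *The tiling is exact.*

Otherwise Lemma 5 and Step 3 give a fork e, f and a c(e)-path parallel to a c(f)-path. Step 2 then gives c(e) ≤ c(f), contradicting (O1). By Lemma 4, D is a cover graph and its principal filters are lattices.

**Step 5.** *For every arc e = vu, the set K(e) = {t : t ≥ v, t ≱ u} has a greatest element.*

Put a = c(e), and let t ∈ K(e). Take the residual of e along a path from v to t. By Lemma 4 and Step 3, this is an a-path from t to t∨u. Its first arc has colour ≤ a, so by (O1) no other arc leaving t is a-high.

Now let g₁ = tt₁ and g₂ = tt₂ be a fork with t₁, t₂ ∈ K(e). At least one of these arcs, say g₁, is not a-high. So g₁/g₂ is a path from t₂ to t₁∨t₂ without a-high arcs. If u ≤ t₁∨t₂, then the a-path from t₂ to t₂∨u extends to a path parallel to g₁/g₂. This contradicts Step 2. Hence t₁∨t₂ ∈ K(e).

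The set K(e) is a down-set in the principal filter of v. Thus, in the subdigraph induced on K(e), every vertex is reachable from v and every fork can be rejoined. By Newman's lemma this subdigraph has a unique sink, which is the greatest element of K(e).

**Step 6.** *Every principal filter is meet-semidistributive.*

Suppose r∧s = r∧s′ = v < r∧(s∨s′) in such a filter. Choose an arc e = vu with u ≤ r∧(s∨s′). Then s and s′ lie in K(e), but s∨s′ does not. This contradicts Step 5.

**The converse.** Suppose D is the cover graph of a poset whose principal filters are meet-semidistributive lattices. Close each fork by arbitrary paths to the join of its heads.

For e = vu, the set K(e) = {t ≥ v : t∧u = v} is closed under joins. Colour e by its greatest element κ(e), and order the colours by ≤. This is the classical labelling by meet-irreducibles (see [10, Theorem 2.56]).

Let e = vu, f = vw be a fork with top z. Since u ∈ K(f), we have u ≤ κ(f), whereas u ≰ κ(e). Hence κ(f) ≰ κ(e). By symmetry, (O1) holds.

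If g is an arc of e/f, then κ(g) ≥ w and κ(g) ≱ z = u∨w. So κ(g) ∈ K(e), and κ(g) ≤ κ(e).

Let g = yz be the last arc of e/f. Then y ∈ K(e), so y ≤ κ(e). Also z ≰ κ(e). Thus κ(e) ∈ K(g), and κ(g) = κ(e). This proves (O2) and completes the proof of Theorem 1. ∎

## 5. Dispensing with colours

For any tiling and any paths p, q with a common start,

$$p(q/p)\simeq q(p/q). \tag{4}$$

This is clear if one path is empty or both are single arcs. If p = ep′, then (1) and downward induction give

$$p(q/p)=ep'\bigl((q/e)/p'\bigr)\simeq e(q/e)\bigl(p'/(q/e)\bigr),\qquad q(p/q)=q(e/q)\bigl(p'/(q/e)\bigr).$$

This reduces (4) to the case where p is a single arc. By symmetry, q may then be taken to be a single arc too.

The next lemma is Dehornoy's completeness criterion [7] in our setting.

**Lemma 7.** *Assume (cube). If p ≃ p′ and q has the same start, then p/q ≃ p′/q and q/p ≃ q/p′.*

*Proof.* Use downward induction on the start x. By (1) and induction, we may assume that q is a single arc g. We may also assume that p′ arises from p by one replacement.

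If the replacement does not start at x, then p = er and p′ = er′ with r ≃ r′. Apply induction to the formulas g/p = (g/e)/r and p/g = (e/g)(r/(g/e)).

Otherwise p = sr and p′ = s′r, where s = e(f/e) and s′ = f(e/f). By (1) and induction at the top of this tile, it suffices to prove g/s ≃ g/s′ and s/g ≃ s′/g.

If g = e, then g/s and g/s′ are empty, and s/g = s′/g = f/e. The case g = f is symmetric. In the remaining case, g/s ≃ g/s′ is (cube). Applying (cube), then (4), then (cube) gives

$$\begin{aligned}s/g&=(e/g)\bigl((f/e)/(g/e)\bigr)\simeq(e/g)\bigl((f/g)/(e/g)\bigr)\\&\simeq(f/g)\bigl((e/g)/(f/g)\bigr)\simeq(f/g)\bigl((e/f)/(g/f)\bigr)=s'/g.\qquad∎\end{aligned}$$

**Proof of Theorem 2.** Let 0 be the source. First assume (cube) and connected links.

All paths from 0 to a vertex t are homotopic, by upward induction on t. Paths with the same last arc are homotopic by induction. Two arcs adjacent in the link end homotopic paths, obtained by prefixing a path from 0 to the two sides of a tile. Connectivity of the link completes the induction.

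Let e = vu, f = vw be a fork with top z, and let t ≥ u, w. Choose paths r from 0 to v, p from u to t, and q from w to t. Then rep ≃ rfq, so Lemma 7 gives

$$(f/e)/p=(rf)/(rep)\simeq(rf)/(rfq).$$

The right side is the empty path at t. Hence p/(f/e) runs from z to t, and z ≤ t. So the tiling is exact, and by Lemma 4, D is the cover graph of a lattice.

Conversely, let the tiling be exact. Then parallel paths ep and fq are homotopic, by downward induction. This is immediate if e = f. Otherwise there is a path r from the top of their tile to their common end, and

$$ep\simeq e(f/e)r\simeq f(e/f)r\simeq fq.$$

The two paths in (cube) are parallel by Lemma 4, so (cube) holds. A replacement can change the last arc of a path only to a neighbour in the link. Since all paths from 0 to t are homotopic, the link of t is connected. ∎

**Corollary 8.** *A finite acyclic digraph with a unique source is the cover graph of a ULD lattice if and only if the following hold at every vertex.*

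1. *Any two of its out-neighbours have exactly one common out-neighbour.*
2. *For any three of its out-neighbours, the three vertices given by condition 1 are distinct and have a common out-neighbour.*
3. *Its in-neighbours, if it has any, form a connected graph when two are joined whenever they have a common in-neighbour.*

*Proof.* Condition 1 defines a square tiling. Condition 2 makes the two sides of (cube) the same arc. Condition 3 says that links are connected. By Theorem 2 we obtain a semimodular lattice. By condition 2 it has no cover-preserving M₃, so it is ULD.

Conversely, conditions 1 and 2 follow from the Boolean intervals of a ULD lattice, and condition 3 follows from Theorem 2. ∎

## 6. Rectangle flips: proof of Theorem 3

A flip preserves the sets of occupied rows and columns, and increases the sum of all coordinates. So each component of Γ is finite and acyclic. We construct a tiling and apply Theorem 2.

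### The tiling

A flippable rectangle is determined by its southwest corner. For distinct flippable rectangles A and B, write A↑B if SW(B) = NW(A), and A→B if SW(B) = SE(A). Call A and B *independent* if neither relation holds in either order.

**Independent flips commute.** Let A = [a,b]×[c,d] be independent of B. Flipping A removes no point of B, so it remains to show that NE(A) ∉ B.

Suppose otherwise. The point SW(B) = (x,y) lies outside A and satisfies x ≤ b and y ≤ d. Hence x < a or y < c. If x < a, then (a,d) lies in P∩B but not in the left column of B, so it is SE(B). This is impossible because (b,d) ∈ B lies further right. The case y < c is symmetric.

For independent rectangles we therefore put A/B = A and B/A = B.

**Other forks close to pentagons.** Suppose A↑B, with A = [a,b]×[c,d] and B = [a,b′]×[d,d′]. Then b′ > b, since SE(B) ∉ A. Put

$$A/B=[a,b]\times[c,d'],\qquad B/A=B_1B_2,$$

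where B₁ = [a,b]×[d,d′] and B₂ = [b,b′]×[d,d′]. All these rectangles lie in A∪B, where P is known, and they are flippable in the stated order. Both sides of the tile replace (a,c), (a,d) by (b,d′), (b′,d′).

For A→B, use the same rule with the coordinates exchanged.

### Links and sources

The half-turn ρ(x,y) = (−x,−y) maps Γ to itself and reverses all arcs. It also maps tiles to tiles. For squares this holds because two flips are independent exactly when each remains available after the other. For the pentagon above, we have ρB₂→ρ(A/B), and the tile of this fork has sides (ρB₂)(ρB₁)(ρA) and (ρ(A/B))(ρB).

Consequently any two arcs with a common head end the sides of a tile. So all links are complete graphs.

Reversing a walk between two sinks shows that they coincide. Thus each component has a unique sink. Applying ρ, each component also has a unique source.

### The cube condition

Let A, B, C be distinct rectangles flippable in P.

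Suppose first that one of them, say C, is independent of the other two. Let R be any rectangle in the tile of A and B. The corner SW(R) is SW(A), SW(B), or a point outside P. Each of NW(R) and SE(R) is a northwest or southeast corner of A or B, or a point outside P. Hence C is independent of R. The two sides of (cube) are therefore equal: they are C for g = C, A/B for g = A, and B/A for g = B.

The three rectangles cannot be pairwise related. If they were, their southwest corners would lie on one line and would be pairwise consecutive in P.

So only the case of exactly two related pairs remains. Up to renaming the rectangles and exchanging the coordinates, there are four configurations, listed below.

The rules depend only on the relative order of the coordinates, and this order is forced in each configuration. In I, II and IV it is forced by the inequality b′ > b above and its transpose. In III we also use SE(B) ∉ C and NW(C) ∉ B. We may thus take all coordinates in {0,1,2,3}. Write ab×cd for [a,b]×[c,d].

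| Case | A | B | C |
|---|---|---|---|
| I: A↑B, B↑C | 01×01 | 02×12 | 03×23 |
| II: A↑B, B→C | 01×01 | 02×12 | 23×13 |
| III: A↑B, A→C | 01×01 | 03×12 | 12×03 |
| IV: A↑B, C→B | 12×01 | 13×13 | 01×12 |

The residuals of the related pairs are:

- **I.** A/B = 01×02, B/A = (01×12)(12×12), B/C = 02×13, C/B = (02×23)(23×23).
- **II.** A/B = 01×02, B/A = (01×12)(12×12), B/C = 03×12, C/B = (23×12)(23×23).
- **III.** A/B = 01×02, B/A = (01×12)(13×12), A/C = 02×01, C/A = (12×01)(12×13).
- **IV.** A/B = 12×03, B/A = (12×13)(23×13), C/B = 03×12, B/C = (13×12)(13×23).

Now compute both sides of (cube) using (1). In eleven of the twelve instances they are the same path:

| Case | g = A | g = B | g = C |
|---|---|---|---|
| I | 01×03 | (01×13)(12×13) | (01×23)(12×23)(23×23) |
| II | 01×02 | (01×12)(13×12) | (23×12)(23×23) |
| III | 02×02 | (02×12)(23×12) | (12×02)(12×23) |
| IV | 12×03 | see below | 03×12 |

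For example, take g = B in III. One side is (03×12)/(02×01) = (02×12)(23×12). The other side is

$$\begin{aligned}(B/A)/(C/A)&=\bigl[(01{\times}12)(12{\times}12)(23{\times}12)\bigr]/(12{\times}13)\\&=(02{\times}12)\Bigl(\bigl[(12{\times}12)(23{\times}12)\bigr]/\bigl[(12{\times}12)(12{\times}23)\bigr]\Bigr)\\&=(02{\times}12)(23{\times}12).\end{aligned}$$

In the remaining instance, g = B in IV, the two sides are

$$(12{\times}12)(12{\times}23)(23{\times}12)(23{\times}23)\quad\text{and}\quad(12{\times}12)(23{\times}12)(12{\times}23)(23{\times}23).$$

The two middle flips are independent, so these paths differ by a square tile.

Thus (cube) holds, and Theorem 2 proves Theorem 3. ∎

By Lemma 4, the join of two point sets is computed by reversing p⁻¹q, where p and q are any flip sequences leading to them from a common point set.

## 7. Sharpness

**(S1), (S2) and the link condition are needed.** Take the levels {0}, {u,w}, {s,t}, {1}, with all arcs between consecutive levels. This is not a lattice, but it has a square tiling. A constant colouring satisfies (S1), a colouring by distinct singletons satisfies (S2), and (cube) is vacuous.

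**In (O1), "incomparable" cannot be weakened to "distinct".** Let c < a. Take arcs vu, wt, sz of colour a, arcs vw, uz of colour b, and arcs ws, tz of colour c. Close both forks at z, using the path through s for the fork at v. Then (O2) holds and each fork has distinct colours. But u∧s = u∧t = v and u ≤ s∨t, so the lattice is not meet-semidistributive.

**In (O2), it is not enough that c(e) occurs somewhere on e/f.** Let c < a and c < b, and let d be incomparable with all three. Colour arcs as follows:

- 0u and ww′ get a;
- 0w and uu′ get b;
- u′s, w′s and t1 get c;
- u′t, w′t and s1 get d.

Close the fork at 0 with top s, and the other two forks with top 1. The weakened rules hold, but u′ and w′ have no join.

**The lattices of Theorem 3 need not be semidistributive.** Let

$$P=\{(0,0),(1,0),(0,1),(2,1),(0,2),(1,3)\}.$$

Let U and W arise from P by flipping 01×01 and 02×12, respectively. Let S and T arise from U by flipping 01×12 and 12×13, respectively. The two pentagons show that S < U∨W < S∨T. Since S and T both cover U, neither lies above W. Hence W∧S = W∧T = P, whereas W∧(S∨T) = W.
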